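# Minkowski content and rectifiability of the singular strata of sets approximated by zero sets of harmonic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badger, Engelstein and Toro bounded the dimension of the singular set of a set that is approximated, with vanishing error, by zero sets of harmonic polynomials. We assume only that the error is small, and prove a packing estimate for every singular stratum in terms of the sum of the *squares* of the errors. This gives finite Minkowski content and rectifiability under a pointwise square-Dini condition. The exponent 2 is optimal. As applications, the content estimate for the singular set in the two-phase problem for harmonic measure extends from Hölder to square-Dini data, and the estimates for nodal and singular sets of elliptic equations extend from Dini to square-Dini moduli.

## 1. Introduction

### Notation

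Fix $n\ge2$, $d\ge1$ and $\lambda\ge1$. Let $\mathcal P_k$ be the polynomials on $\mathbb R^n$ of degree at most $k$, with the inner product for which the monomials are orthonormal. A constant symmetric matrix $a$ is *admissible* if $\lambda^{-1}I\le a\le\lambda I$. A function $p$ is *$a$-harmonic* if $\operatorname{div}(a\nabla p)=0$.

Let $\mathcal H$ be the compact set of $p\in\mathcal P_d$ with $p(0)=0$ and $\|p\|=1$ that are $a$-harmonic for some admissible $a$. The setting of [BET] is $\lambda=1$. Let $\mathcal F_k\subset\mathcal H$ consist of the homogeneous elements of degree $k$. Let $\mathcal C_m\subset\mathcal H$ consist of the homogeneous elements that are translation invariant along some $m$-dimensional subspace.

Balls are open, $B_r=B(0,r)$, $B_\rho(E)$ is the $\rho$-neighbourhood of $E$, and $Z(p)=p^{-1}(0)$. For closed $A\subset\mathbb R^n$ and $x\in A$, put $A_{x,r}=(A-x)/r$ and
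$$D(X,X')=\max\Big\{\sup_{X\cap B_1}\operatorname{dist}(\cdot,X'),\ \sup_{X'\cap B_1}\operatorname{dist}(\cdot,X)\Big\},\qquad \Theta^{\mathcal G}(x,r)=\inf_{p\in\mathcal G}D(A_{x,r},Z(p)).$$
We call $A$ *two-sided* if $\mathbb R^n\setminus A$ is the union of two complementary NTA domains with constants $M_0$ and $R\ge1$. A *dyadic* number is an integer power of 2. "Rectifiable" means countably rectifiable.

### Known results

Suppose $\lambda=1$ and $\Theta^{\mathcal H}(x,r)\to0$ locally uniformly as $r\to0$. Badger, Engelstein and Toro [BET, Theorems 1.1 and 1.8], building on [BL], proved the following.

- $A=A_1\cup\dots\cup A_d$, where $\Theta^{\mathcal F_k}(x,r)\to0$ on $A_k$.
- $A$ and $A\setminus A_1$ have upper Minkowski dimension at most $n-1$ and $n-2$, respectively.
- If $A$ is two-sided, the bound $n-2$ improves to $n-3$, and $A_2\cup A_4\cup\cdots$ has Hausdorff dimension at most $n-4$.

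For approximation by planes more is known. Error $t$ raises the dimension by at most $Ct^2$ [MV], and square-summable errors give measure bounds and rectifiability [To, DT, NV2, ENV]. For finite families of polyhedral cones there are bi-Hölder parametrizations [LZ].

For $d\ge2$, the measure bounds on singular sets that I know of all use an underlying equation.

- In the two-phase problem for harmonic measure with Hölder data, the singular set is rectifiable [BET2] and has locally finite $(n-3)$-dimensional Minkowski content [Mc].
- For doubling solutions of $\operatorname{div}(a\nabla u)=0$, Minkowski content bounds on singular or critical sets hold for Lipschitz [NV1], Hölder [HJ] and Dini coefficients [JW, WZ]. Jiang and Wang [JW] also bound the nodal set under Dini mean oscillation, and show that continuity alone is not enough.

### New results

Our hypothesis is
$$\Theta^{\mathcal H}(x,r)\le\varepsilon\quad\text{for all }x\in A\cap B_2\text{ and dyadic }r\le1.\tag{$H_\varepsilon$}$$
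Under $(H_\varepsilon)$ define
$$\theta(x,r)=\min\Big\{\sup_{A_{x,r}\cap B_1}|p| : p\in\mathcal H,\ D(A_{x,r},Z(p))\le\varepsilon\Big\},\qquad J(x,\rho)=\sum_{\substack{\rho\le r\le1\\ r\text{ dyadic}}}\theta(x,r)^2 .$$
The infima defining $\Theta^{\mathcal H}$ and $\theta$ are attained, by compactness and lower semicontinuity. Clearly $\theta\le C\Theta^{\mathcal H}$. Also $\Theta^{\mathcal H}(x,r)\le2\Theta^{\mathcal H}(x,s)$ for $r\le s\le 2r$. Hence
$$J(x,\rho)\le C+C\int_\rho^1\Theta^{\mathcal H}(x,r)^2\,\frac{dr}r .$$
In the spirit of [CNV], define the quantitative strata
$$S^m_\eta=\{x\in A\cap B_1:\ \Theta^{\mathcal C_{m+1}}(x,r)\ge\eta\text{ for all }0<r\le\eta\},\qquad 0\le m\le n-1 .$$
Since $\mathcal C_n=\emptyset$, we have $S^{n-1}_\eta=A\cap B_1$. Put $S^m_\eta=\emptyset$ for $m<0$.

**Theorem 1.** *For each $\eta>0$ there are $\varepsilon,C>0$, depending only on $n,d,\lambda,\eta$, such that $(H_\varepsilon)$ implies the following for $0\le m\le n-1$.*

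*(a) For every $0<\rho\le1$ and every $\rho$-separated $Y\subset S^m_\eta$,*
$$\sum_{y\in Y}\rho^m e^{-CJ(y,\rho)}\le C .$$

*(b) The set $\{x\in S^m_\eta:J(x,0)<\infty\}$ is $m$-rectifiable.*

Let $A_k=\{x\in A\cap B_2:\limsup_{r\to0}\Theta^{\mathcal F_k}(x,r)\le\eta_0\}$, where $\eta_0=\eta_0(n,d,\lambda)$ is fixed in §3. When the error vanishes, these are the sets of [BET]. Put $\Sigma=(A\setminus A_1)\cap B_1$.

**Theorem 2.** *There are $\varepsilon,\eta>0$, depending only on $n,d,\lambda$ (and on $M_0$ in (c)), such that $(H_\varepsilon)$ implies:*

*(a) $A\cap B_2$ is the disjoint union of $A_1,\dots,A_d$, and each $A_1\cup\dots\cup A_k$ is relatively open.*

*(b) $\Sigma\subset S^{n-2}_\eta$.*

*(c) If $A$ is two-sided, then $\Sigma\subset S^{n-3}_\eta$. Moreover, if $k$ is even and $x\in A_k$, then for small dyadic $r$ the set $r^{-1}(A_k-x)\cap B_1$ lies in the stratum $S^{n-4}_\eta$ of $A_{x,r}$.*

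Applying Theorem 1 to maximal $\rho$-separated sets gives the improvement of [BET].

**Corollary 3.** *Assume $(H_\varepsilon)$ with $\varepsilon$ small, and let $(E,m)$ be one of the following pairs.*

| $E$ | $m$ |
|---|---|
| $A\cap B_1$ | $n-1$ |
| $\Sigma$ | $n-2$ |
| $\Sigma$, with $A$ two-sided | $n-3$ |
| a compact subset of $A_k$, with $k$ even and $A$ two-sided | $n-4$ |

*Then for $0<\rho\le1$,*
$$\operatorname{Vol}B_\rho(E)\le C'\rho^{\,n-m}\exp\Big(C\sup_{x\in E}J(x,\rho)\Big),\tag{1}$$
*and $\{x\in E:J(x,0)<\infty\}$ is $m$-rectifiable. The constants depend only on $n,d,\lambda,M_0$, except that in the last row $C'$ also depends on $A$ and $E$. If $m<0$, then $E$ is empty. In particular:*

- *If $\Theta^{\mathcal H}\le t$ on $E\times(0,1]$, then $E$ has upper Minkowski dimension at most $m+Ct^2$.*
- *If $\int_0^1\Theta^{\mathcal H}(x,r)^2\,dr/r$ is bounded on $E$, then $E$ is $m$-rectifiable and has finite upper $m$-dimensional Minkowski content.*

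Localizing and letting $t\to0$ recovers the upper dimension bounds of [BET].

**The exponent 2 is optimal.** Let $\Gamma\subset\mathbb R^2$ be the von Koch curve over $[0,1]$ with small angle $\alpha$, extended by two rays. It is classical that $\Gamma$ is $C\alpha$-Reifenberg flat and has dimension $\log4/\log(2+2\cos\alpha)\ge1+c\alpha^2$. For $n\ge3$ and $d\ge2$ take
$$A=\big((\Gamma\times\mathbb R)\cup(\mathbb R^2\times\{0\})\big)\times\mathbb R^{n-3}.$$
In each ball centred on $A$, this set is $C\alpha$-close to one hyperplane or to two orthogonal hyperplanes. So $\Theta^{\mathcal H}\le C\alpha$. The points of $\Gamma\times\{0\}\times\mathbb R^{n-3}$ in $B_2$ lie in $A_2$. Thus $\dim E\ge m+c\alpha^2$ in the first two rows, and $\theta^2$ cannot be replaced by a higher power of $\theta$ in (1).

**Theorem 4.** *Let $\omega$ be bounded and nondecreasing with $\omega(0+)=0$. Write $W(\rho)=C\exp\big(C\int_\rho^1\omega(r)^2\,dr/r\big)$, where $C$ is independent of $\rho\in(0,1]$.*

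*(a) Let $\Omega^\pm$ be complementary NTA domains with common boundary $A$ and mutually absolutely continuous harmonic measures $\mu^\pm$. Suppose that $\log h$ has modulus of continuity $\omega$, where $h=d\mu^-/d\mu^+$. Then $\operatorname{Vol}B_\rho(\Sigma)\le\rho^3W(\rho)$. Also $\operatorname{Vol}B_\rho(E)\le\rho^4W(\rho)$ for each compact $E\subset A_k$ with $k$ even.*

*(b) Let $u\not\equiv0$ solve $\operatorname{div}(a\nabla u)=0$ in $B_4$, where each $a(x)$ is admissible and $a$ has mean oscillation at most $\omega(r)$ on balls of radius $r$. Assume that $\sup_{B(x,2r)}|u|\le\Lambda\sup_{B(x,r)}|u|$ whenever $B(x,2r)\subset B_4$. Let $\Sigma$ be the set of points of $Z(u)\cap B_1$ at which some tangent set of $Z(u)$ is not a hyperplane. Then*
$$\operatorname{Vol}B_\rho(Z(u)\cap B_1)\le\rho\,W(\rho),\qquad\operatorname{Vol}B_\rho(\Sigma)\le\rho^2\,W(\rho),$$
*with $C=C(n,\lambda,\Lambda,\omega)$.*

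*If $\int_0^1\omega^2\,dr/r<\infty$, all these sets are rectifiable and have finite upper Minkowski content in the corresponding dimension.*

For Dini $\omega$, the set $\Sigma$ in (b) contains $\{u=|\nabla u|=0\}\cap B_1$; see §6. Square-Dini moduli allow discontinuous coefficients. Unlike [NV1, HJ, JW], we do not treat critical points off the nodal set, and our constants are not explicit.

### Method

The proof has two main parts. Section 2 proves a packing theorem by applying the maximum principle to a weighted potential. Its hypothesis is modelled on the dichotomy of Naber and Valtorta [NV2], but its proof needs neither a Reifenberg construction nor an inductive covering. Section 4 uses polynomial division to show that the deviation of $A$ from a cone is square-summable over scales. This replaces a monotonicity formula. It also avoids the Łojasiewicz inequality of [BET], which loses a root.

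## 2. A packing theorem

**Proposition 5.** *Let $0\le m\le n-1$. There are $K,C$, depending only on $n$, with the following property. Let $\rho\le1$ be dyadic and let $Y\subset B_1$ be $\rho$-separated. Let $e(y,s)\in[0,1]$ be given for $y\in Y$ and dyadic $s\in[\rho,1]$. Suppose that every ball $B$ of such a radius $s$ is of at least one of two types:*

*(I) there is an affine $m$-plane $L$ with $\operatorname{dist}(y,L)\le s\min\{e(y,s),\tfrac14\}$ for all $y\in Y\cap B$;*

*(II) there is an affine $(m-1)$-plane $L$ with $\min\{\operatorname{dist}(y,L),s\}\le s\,e(y,s)$ for all $y\in Y\cap B$. If $m=0$, then $L=\emptyset$ and the distance is infinite.*

*Then*
$$\sum_{y\in Y}\rho^m\exp\Big(-K\sum_{\rho\le s\le1}e(y,s)^2\Big)\le C.$$

*Proof.* Assume $Y\neq\emptyset$. Put $e(y,s)=1$ for dyadic $s>1$, so that balls of these radii are of type (II). Sums over $s$ now run over all dyadic $s\ge\rho$. In this proof, $a=n+1$ and $N=m+a+2$. Define
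$$w_y(t)=\exp\Big(-K\sum_se(y,s)^2\frac t{t+s}\Big),\qquad\kappa_y(t)=-\frac{tw_y'(t)}{w_y(t)}=K\sum_se(y,s)^2\frac{ts}{(t+s)^2}>0 .$$
Each $w_y$ decreases from 1 to 0. For $x\in\mathbb R^n$ and $r\ge\rho$, set
$$\varphi_y(t)=\int_t^\infty u^{1-N}w_y(u)\,du,\quad t_y=\sqrt{r^2+|x-y|^2},\quad U(x,r)=\sum_y\varphi_y(t_y),\quad F=r^aU .$$
Since $\varphi_y(t)\le t^{-m-a}w_y(t)$, the function $F$ tends to 0 at infinity and attains its maximum. Since $Y$ is $\rho$-separated and $m+a>n$, we have $F(x,\rho)\le C\rho^{-m}$. On the other hand,
$$F(0,1)\ge c\sum_yw_y(3)\ge ce^{-3K}\sum_y\exp\Big(-K\sum_{s\le1}e(y,s)^2\Big).$$
So it suffices to show that, for $K=K(n)$ large, the maximum is not attained at a point with $r>\rho$.

Suppose it is. After a translation and dilation, that point is $(x,r)=(0,1)$. The scales $s$ then form a geometric progression of ratio 2 starting below 1. From now on, **constants are independent of $K$**.

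Write $t_y=\sqrt{1+|y|^2}$, $\kappa_y=\kappa_y(t_y)$ and $\nu_y=t_y^{-N}w_y(t_y)$. Multiplying all the $w_y$ by one constant, assume $\sum\nu_y=1$. Let $\langle\cdot\rangle$ denote the average over $Y$ with respect to $\nu$.

*Step 1: derivative tests.* The function $U-F(0,1)r^{-a}$ has a local maximum at $(0,1)$. Its first derivatives vanish, so $\langle y\rangle=0$ and $F(0,1)=1/a$. Its second derivatives in $x$ and in $r$ give
$$Q:=\Big\langle(N+\kappa)\frac{y\otimes y}{t^2}\Big\rangle\le I,\qquad\Big\langle\frac{N+\kappa}{t^2}\Big\rangle\le a+2=N-m.\tag2$$
Since $|y|^2=t_y^2-1$, it follows that $\operatorname{tr}Q\ge m+\langle\kappa\rangle$.

For an $m$-dimensional linear subspace $V$, put $\chi_y=\operatorname{dist}(y,V)^2/t_y^2$. Note that $1-\chi_y\ge t_y^{-2}$. The trace of $Q$ over $V$ is at most $m$, so $\langle(N+\kappa)\chi\rangle\ge\langle\kappa\rangle$. That is,
$$K\mathcal E\le N\langle\chi\rangle,\qquad\text{where }\mathcal E:=K^{-1}\langle\kappa(1-\chi)\rangle>0.\tag3$$
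We shall find $V$ with $\langle\chi\rangle\le C\mathcal E$. This contradicts (3) when $K>NC$.

*Step 2: tails.* Let $R\ge4$, and cover $B_{2R}$ by $C$ balls $B(z,R/4)$. If $y\in B(z,R/4)$ and $R\le t_y<2R$, then $y$ contributes at least $\varphi_y(R/2)\ge R^2\nu_y/2$ to $U(z,R/4)$. By maximality, $U(z,R/4)\le CR^{-a}$. Summing over dyadic ranges gives
$$\nu\{t_y\ge R\}\le CR^{-3}\quad\text{for all }R>0,\qquad\langle t^2\rangle\le C.\tag4$$

*Step 3: nondegeneracy.* Fix a scale $s_0\ge1$ that is large, but bounded in terms of $n$. Let $G=Y\cap B_{s_0}$. By (4), $\nu(G)\ge1-\frac1{2N}$. By (2), the matrix $N\sum_G\nu_y\,y\otimes y/t_y^2$ is at most $I$ and has trace at least $m-\frac12$.

Suppose $m\ge1$. Let $L$ be an affine $(m-1)$-plane, and let $\pi$ be the projection onto its normal space. Then $\sum_G\nu_y|\pi y|^2\ge\frac1{2N}$. Also $|\sum_G\nu_yy|\le Cs_0^{-2}$, by (4) and $\langle y\rangle=0$. Hence, for $s_0$ large,
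$$\sum_G\nu_y\operatorname{dist}(y,L)^2\ge\min_b\sum_G\nu_y|\pi y-b|^2\ge\frac1{4N}.\tag5$$
Put
$$s_j=2^js_0,\qquad B^j=B_{s_j},\qquad e_j(y)=e(y,s_j),\qquad\alpha_j^2=\sum_G\nu_y\big(e_0(y)^2+e_j(y)^2\big).$$
On $G$ we have $1-\chi_y\ge c$ and $\kappa_y\ge\frac K9\sum_je_j(y)^2/s_j$. So for every $V$,
$$\sum_{j\ge0}\alpha_j^2/s_j\le C\mathcal E.\tag6$$
Moreover,
$$s_j\alpha_j\ge c\quad\text{if }B^j\text{ is of type (II)}.\tag7$$
Indeed, let $L$ be the plane in (II). If $\operatorname{dist}(y,L)\ge s_0$ on all of $G$, then (7) is clear. Otherwise $\operatorname{dist}(y,L)\le3s_0$ on $G$. Then $\operatorname{dist}(y,L)\le3s_je_j(y)$ on $G$, and (5) gives (7).

If $B^0$ is of type (II), then $\mathcal E\ge c\ge c\langle\chi\rangle$ for any $V$, and we are done. So assume that $B^0$ is of type (I), with plane $L_0$, and let $V$ be the direction of $L_0$. Let $\ell:\mathbb R^n\to V^\perp$ send each point to its displacement from its projection on $L_0$. Then $\ell$ is affine, $|\ell|=\operatorname{dist}(\cdot,L_0)$, and $|\ell(0)|\le2s_0$.

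*Step 4: comparison of planes.* We claim that
$$|\ell(y)|/s_j\le\min\{e_j(y),\tfrac14\}+Cs_j\alpha_j\qquad(y\in Y\cap B^j).\tag8$$
The left side is at most 3, so (7) settles type (II).

Let $B^j$ be of type (I), with plane $L_j$ and orthogonal projection $\Pi$ onto $L_j$. Let $f$ be a coordinate of $\ell\circ\Pi$ in an orthonormal basis of $V^\perp$. Its gradient $g$ is parallel to $L_j$, and $|g|\le1$. On $G$ we have $|f|\le s_0e_0+s_je_j$, so $\sum_G\nu_yf(y)^2\le2s_j^2\alpha_j^2$.

If $g\ne0$, apply (5) to $L=L_j\cap\{f=0\}$. For this plane,
$$\operatorname{dist}(y,L)^2=\operatorname{dist}(y,L_j)^2+f(y)^2/|g|^2 .$$
We obtain $c\le3s_j^2\alpha_j^2/|g|^2$. Thus $|g|\le Cs_j\alpha_j$ in all cases. Also $|f|\le Cs_j\alpha_j$ at some point of $G$. Hence $|f|\le Cs_j^2\alpha_j$ on $B^j$. Now (8) follows from $|\ell(y)|\le|y-\Pi y|+|\ell(\Pi y)|$.

*Step 5: conclusion.* Let $Y_0=G$, and let $Y_j=Y\cap(B^j\setminus B^{j-1})$ for $j\ge1$. On $Y_j$ the number $t_y$ is comparable to $s_j$, so $\kappa_y\ge cKe_j(y)^2$. We claim that
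$$|\ell(y)|^2/t_y^2\le CK^{-1}\kappa_y(1-\chi_y)+Cs_j^2\alpha_j^2\qquad(y\in Y_j).\tag9$$
If $j\le5$ or $\chi_y\le\frac12$, then $1-\chi_y\ge c$, and (9) follows from (8). Otherwise $\operatorname{dist}(y,V)\ge s_j/3$ and $|\ell(0)|\le s_j/32$, so $|\ell(y)|\ge0.3\,s_j$. Then (8) forces $s_j\alpha_j\ge c$, and (9) holds again.

Average (9). Using $\nu(Y_j)\le Cs_j^{-3}$ and (6), we get $\langle|\ell|^2/t^2\rangle\le C\mathcal E$. Since $\langle y\rangle=0$,
$$|\ell(0)|^2=|\langle\ell\rangle|^2\le\langle t^2\rangle\langle|\ell|^2/t^2\rangle\le C\mathcal E .$$
Finally, $\operatorname{dist}(y,V)\le|\ell(y)|+|\ell(0)|$, so $\langle\chi\rangle\le C\mathcal E$. ∎

## 3. Polynomials and the degree of a point

Convergence of closed sets means local Hausdorff convergence. If $p_i\to p$ in $\mathcal H$, then $Z(p_i)\to Z(p)$, because $p$ changes sign near each of its zeros.

Put $T_{z,t}p=p(z+t\,\cdot)/\|p(z+t\,\cdot)\|$. If $p\in\mathcal H$ and $z\in Z(p)$, then $T_{z,t}p\in\mathcal H$. As $t\to0$, it converges to a homogeneous element of $\mathcal H$, the *tangent polynomial* of $p$ at $z$.

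**Lemma 6.** *If $p\in\mathcal H$ and a polynomial $w$ vanishes on $Z(p)$, then $p$ divides $w$. In particular, $Z(p)$ determines $p\in\mathcal H$ up to sign.*

*Proof.* This is classical, and the first step is due to Brelot and Choquet. After a linear change of variables, $p$ is harmonic.

Suppose $p=fg$ with $f\ge0$ nonconstant. The top-degree parts satisfy $p^*=f^*g^*$ and $f^*\ge0$, so $\int_{S^{n-1}}p^*g^*>0$. This is impossible, since the spherical harmonic $p^*$ is orthogonal to polynomials of lower degree.

So $p$ is square-free, and each of its irreducible factors changes sign. An irreducible polynomial that changes sign generates the ideal of its real zero set [BCR, Theorem 4.5.1]. Hence each factor divides $w$, and so does $p$. ∎

By Lemma 6 and compactness, we can fix $\eta_0>0$ such that no set is within $D$-distance $2\eta_0$ of the zero sets of two homogeneous elements of $\mathcal H$ of different degrees. The sets $A_k$ are then disjoint.

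**Lemma 7.** *There are $\delta_1,C>0$ with the following property. Let $k\le l\le d$, $P\in\mathcal F_k$, and $q\in\mathcal P_k$ with $\|q-P\|\le\delta_1$. Let $X\subset B_1$ come within $\delta_1$ of every point of $Z(P)\cap B_{1/4}$. Then every $w\in\mathcal P_l$ orthogonal to $q\mathcal P_{l-k}$ satisfies $\|w\|\le C\sup_X|w|$.*

*Proof.* Otherwise, passing to a limit gives $P\in\mathcal F_k$ and a unit vector $w\in\mathcal P_l$ that is orthogonal to $P\mathcal P_{l-k}$ and vanishes on $Z(P)\cap B_{1/4}$. Since $Z(P)$ is a cone, $w$ vanishes on all of it. This contradicts Lemma 6. ∎

Assume $(H_\varepsilon)$, and let $\sigma$ be the least dyadic number with $\sigma^2\ge\varepsilon$. For $x\in A\cap B_2$ and dyadic $r\le\sigma$, take $p$ realizing $\theta(x,r/\sigma)$ and put $p_{x,r}=T_{0,\sigma}p$. Then $A_{x,r}$ and $Z(p_{x,r})$ are within distance $\sigma$ of each other in $B_{1/\sigma}$, and
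$$|p_{x,r}|\le\theta^*(x,r):=\sigma^{-d}\theta(x,r/\sigma)\quad\text{on }A_{x,r}\cap B_1.\tag{10}$$

We use the following limit principle.

**(L)** Every sequence of triples $(A,x,r)$ with $\varepsilon\to0$ has a subsequence along which $p_{x,r}\to p$ and $A_{x,r}\to Z(p)$. Suppose also that $y\in A\cap B_2$, that $(y-x)/r\to z$, and that $t\le1$ is dyadic and fixed. Then $A_{y,tr}\to Z(T_{z,t}p)$. By Lemma 6, $p_{y,tr}\to T_{z,t}p$ up to signs.

Consequently, uniformly as $\varepsilon\to0$,
$$p_{x,r/2}=\pm T_{0,1/2}\,p_{x,r}+o(1),\qquad p_{y,r}=\pm T_{(y-x)/r,1}\,p_{x,r}+o(1)\quad(|y-x|\le r).\tag{11}$$

Let $b_k(p)$ be the squared norm of the part of $p$ of degree at least $k$. Define
$$\deg(x,r)=\max\{k:b_k(p_{x,r})>\tfrac12\}.$$
Fix a small $\delta>0$. Call $(x,r)$ *good* if $\|p_{x,r}-P\|\le\delta$ for some homogeneous $P\in\mathcal H$, and *bad* otherwise. At a good pair, $\deg(x,r)=\deg P$. We always take $\varepsilon$ small in terms of $\delta$; in particular $\sigma\le\delta$.

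**Lemma 8.** *(a) $\deg(x,r/2)\le\deg(x,r)$.*

*(b) For each $x$, at most $C(\delta)$ dyadic scales $r\le\sigma$ are bad.*

*(c) If $(x,r)$ is good and $y\in A\cap B_2\cap B(x,r)$, then $\deg(y,r)\le\deg(x,r)$.*

*Proof.* The map $T_{0,1/2}$ multiplies $b_k/(1-b_k)$ by at most $\frac14$. So (11) gives
$$b_k(p_{x,r/2})\le\psi(b_k(p_{x,r}))+o(1),\qquad\psi(b)=\frac b{4-3b}.$$
The function $\psi$ is increasing, and $\psi(b)<b$ on $(0,1)$. This gives (a).

Let $\beta=\delta^2/4$. Once $b_k\le1-\beta$, it drops by at least $c(\delta)$ at each step until it is at most $\beta$. After that it stays at most $\beta$. So, outside $C(\delta)$ scales, no $b_k$ lies in $(\beta,1-\beta)$. Since $b_1=1$ and $b_{d+1}=0$, some homogeneous part of $p_{x,r}$ then has squared norm at least $1-2\beta$. Its normalization belongs to $\mathcal H$ and is within $\delta$ of $p_{x,r}$. This gives (b).

In (c), (11) shows that $p_{y,r}$ is within $C\delta+o(1)$ of a polynomial of degree $\deg(x,r)$. ∎

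**Proof of Theorem 2.** By Lemma 8(a,b), all small scales at $x$ are good and have the same degree $k$. If $\delta$ is small, this implies $x\in A_k$. Thus $A_k=\{x:\lim_{r\to0}\deg(x,r)=k\}$. Openness follows from Lemma 8(a,c). This proves (a).

If the approximation error vanishes, we can take $\delta$ arbitrarily small after rescaling. Then $\Theta^{\mathcal F_k}(x,r)\to0$ on $A_k$, as stated in the introduction.

For (b) and (c), suppose that one of the following holds for all dyadic $r\le r_0$, where $r_0\le\sigma$ is dyadic:

1. $\deg(x,r)\ge2$. Put $m=n-2$.
2. $\deg(x,r)\ge2$ and $A$ is two-sided. Put $m=n-3$.
3. $\deg(x,r)=k$ for a fixed even $k$, and $A$ is two-sided. Put $m=n-4$.

We claim that, for small $\varepsilon$ and $\eta$, we have $m\ge0$ and $\Theta^{\mathcal C_{m+1}}(x,r)\ge\eta$ for all $0<r\le r_0$.

If not, take counterexamples with $\varepsilon,\eta\to0$. Apply (L) at the dyadic scale in $(r/2,r]$, taking $r=r_0$ if $m<0$. Let $P$ be the tangent polynomial at 0 of the limit $p$. Applying (L) to $b_j(T_{0,t}p)$ and letting $t\to0$ shows that $\deg P\ge2$, and that $\deg P=k$ in case 3.

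If $m\ge0$, then $Z(p)$ agrees in $B_1$ with the zero set of an element of $\mathcal C_{m+1}$. Hence $P\in\mathcal C_{m+1}$, by Lemma 6. So, for any $m$, a linear change of variables makes $P$ a harmonic polynomial in at most 1, 2 or 3 variables, in the respective cases.

Case 1 is now impossible. In cases 2 and 3, $Z(P)$ is a limit of two-sided sets. Such a limit again separates $\mathbb R^n$ into exactly two NTA domains [BET, Lemma 6.3]. But a homogeneous harmonic polynomial of degree at least 2 in two variables has at least four nodal domains. One of positive even degree in three variables has at least three [Le]. The claim follows.

Replace $\eta$ by $\min\{\eta,\sigma\}$. By Lemma 8(a), points of $\Sigma$ satisfy case 1, or case 2 if $A$ is two-sided, with $r_0=\sigma$. Now let $A$ be two-sided, let $x\in A_k$ with $k$ even, and let $r_0$ be small. By Lemma 8(a,c), every point of $A_k\cap B(x,r_0)$ satisfies case 3. ∎

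## 4. Two linear estimates

If $(x,r)$ is bad, put $e(x,r)=1$. If it is good, of degree $k$, put
$$e(x,r)=\min\Big\{\sup_{A_{x,r}\cap B_1}|q|:\ q\text{ a homogeneous polynomial of degree }k,\ \|q\|=1\Big\},$$
and let $q_{x,r}$ be a minimizer. We do not require $q$ to be harmonic.

Let $P$ be as in the definition of a good pair. Testing with $P$ gives $e(x,r)\le C\delta<1$. For small $\delta$, the set $X=A_{x,r}\cap B_{1/2}$ satisfies the hypothesis of Lemma 7. Apply that lemma with $q=P$ and $l=k$ to the component of $q_{x,r}$ orthogonal to $P$. After a choice of sign, we get
$$\|q_{x,r}-P\|\le C\delta.\tag{12}$$
Hence Lemma 7 also applies with $q=q_{x,r}$ and this $X$.

**Lemma 9.** *For $x\in A\cap B_2$ and $\rho>0$,*
$$\sum_{\substack{\rho\le r\le\sigma\\ r\text{ dyadic}}}e(x,r)^2\le C(\delta,\sigma)\,(1+J(x,\rho)).$$

*Proof.* Let $\tau<1$ be dyadic. Suppose that the scales $r,\tau r,\tau^2r$ are good at $x$, with the same degree $k$. Omitting $x$ from the notation, we claim that
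$$e(\tau r)\le C\tau\big(e(r)+e(\tau^2r)\big)+C\tau^{-2d}\theta^*(r),\qquad C=C(n,d,\lambda).\tag{13}$$

Write $q=q_{x,r}$, $\theta^*=\theta^*(r)$ and $\mu=e(r)+\theta^*$. Decompose
$$p_{x,r}=fq+w,\qquad f\in\mathcal P_{d-k},\quad w\perp q\mathcal P_{d-k}.$$
Since $\|p_{x,r}-q\|\le C\delta$, we have $\|f-1\|+\|w\|\le C\delta$. In particular $f\ge\frac12$ on $B_1$. Lemma 7 and (10) give $\|w\|\le C\mu$.

The function $g=p_{x,r}/f=q+w/f$ satisfies $|g|\le2\theta^*$ on $A_{x,r}\cap B_1$. Write its Taylor polynomial of degree $k$ at 0 as $G+R$, with $G$ homogeneous of degree $k$ and $R\in\mathcal P_{k-1}$. Since $\|w/f\|_{C^{k+1}(B_1)}\le C\|w\|$,
$$\|G-q\|\le C\delta,\qquad|g(z)-G(z)-R(z)|\le C\mu|z|^{k+1}\quad(z\in B_1).$$
Put $R_t=t^{-k}R(t\,\cdot)$. For $0<t\le1$ we obtain
$$|G+R_t|\le C\mu t+2\theta^*t^{-k}\quad\text{on }A_{x,tr}\cap B_1.\tag{14}$$

Apply Lemma 7 at scale $\tau^2r$, with $l=k$, to the component of $G+R_{\tau^2}$ orthogonal to $q'=q_{x,\tau^2r}$. Since $q'$ is homogeneous of degree $k$, this component is $(G-cq')+R_{\tau^2}$ with $|c|\le2$. Its two summands are orthogonal, so
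$$\|R_{\tau^2}\|\le C\big(\mu\tau^2+\theta^*\tau^{-2k}+e(\tau^2r)\big).$$
Since $\deg R<k$, we have $\|R_\tau\|\le\tau\|R_{\tau^2}\|$. Insert this in (14) with $t=\tau$, and use $G/\|G\|$ as a competitor for $e(\tau r)$. This proves (13).

Fix $\tau$ with $C\tau\le\frac14$. Then
$$e(\tau r)^2\le\tfrac3{16}\big(e(r)^2+e(\tau^2r)^2\big)+C\theta^*(r)^2.$$
By Lemma 8, all but $C(\delta)$ dyadic scales in $[\rho,\sigma]$ are the middle scale of such a triple contained in $[\rho,\sigma]$. Sum over these scales, use $e\le1$ at the others, and absorb $\frac38\sum e^2$ into the left side. ∎

**Lemma 10.** *Let $(x,r)$ be good, let $y\in A\cap B_2$, and suppose that $v=(y-x)/r$ satisfies $|v|\le\frac12$. Then*
$$\|v\cdot\nabla q_{x,r}\|\le C\big(e(x,r)+e(y,r)\big).$$

*Proof.* This is trivial if $(y,r)$ is bad. Otherwise the two degrees agree, by Lemma 8(c) applied in both directions. Call the common degree $k$.

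The polynomial $q_{y,r}(\cdot-v)$ is bounded by $e(y,r)$ on $A_{x,r}\cap B_{1/2}$. Write it as $cq_{x,r}+w$ with $w\perp q_{x,r}$; then $|c|\le1$. Lemma 7 gives $\|w\|\le C(e(x,r)+e(y,r))\le C\delta$.

The parts of $w$ of degrees $k$ and $k-1$ are $q_{y,r}-cq_{x,r}$ and $-v\cdot\nabla q_{y,r}$. Hence $|c|\ge\frac12$ and $\|c\,v\cdot\nabla q_{x,r}\|\le C\|w\|$. ∎

## 5. Proof of Theorem 1

Fix $\eta$ and $m$, write $S=S^m_\eta$, and assume $\sigma\le\eta$.

**Lemma 11.** *There is $\gamma=\gamma(n,d,\lambda,\eta)>0$ such that the following holds when $\delta\le\gamma$. Let $x\in S$, let $(x,r)$ be good, and let $V$ be a subspace on which $\|v\cdot\nabla q_{x,r}\|\le\gamma|v|$. Then $\dim V\le m$. If $\dim V=m$, every point of $S\cap B(x,r/2)$ is within $r/16$ of $x+V$.*

*Proof.* Take counterexamples with $\gamma\to0$. By (L) and (12), along a subsequence we have $q_{x,r}\to P$, $A_{x,r}\to Z(P)$ and $V\to V_\infty$. Here $P\in\mathcal H$ is homogeneous and invariant along $V_\infty$. If $\dim V_\infty>m$, this contradicts $x\in S$.

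Otherwise $\dim V_\infty=m$, and there are points $y\in S$ with $(y-x)/r\to z\in Z(P)\setminus V_\infty$. The tangent polynomial $P'$ of $P$ at $z$ is invariant along $V_\infty$. Taking lowest-order terms at $z$ in Euler's identity for $P$ gives $z\cdot\nabla P'=0$. So $P'\in\mathcal C_{m+1}$.

For each fixed $t$, we have $A_{y,tr}\to Z(T_{z,t}P)$. A diagonal sequence with $t\to0$ therefore converges to $Z(P')$. This contradicts $y\in S$. ∎

Now fix $\delta\le\gamma$, and then $\varepsilon$, small enough for all the preceding results.

**Proof of (a).** We may assume that $\rho$ is dyadic. With $C_1\ge1$ large, put
$$\hat e(y,s)=\min\{1,C_1e(y,4s)\}\quad(s\le\sigma/4),\qquad\hat e(y,s)=1\quad(s>\sigma/4).$$
We check the hypothesis of Proposition 5 for $\hat e$. Let $B$ have dyadic radius $s$, and put $r=4s$. If $r>\sigma$, or if no point of $Y\cap B$ is good at scale $r$, then $B$ is trivially of type (II).

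Otherwise let $x$ minimize $e(\cdot,r)$ on $Y\cap B$. Then $(x,r)$ is good. Let $V\subset\mathbb R^n$ be spanned by the singular vectors of the linear map $v\mapsto v\cdot\nabla q_{x,r}$ whose singular values are at most $\gamma$. By Lemma 10 and the choice of $x$,
$$\operatorname{dist}(y,x+V)\le C\gamma^{-1}s\,e(y,4s)\qquad(y\in Y\cap B).\tag{15}$$
By Lemma 11, $\dim V\le m$. If $\dim V<m$, then $B$ is of type (II). If $\dim V=m$, Lemma 11 also bounds these distances by $s/4$, so $B$ is of type (I).

Proposition 5 and Lemma 9 now give (a). ∎

**Proof of (b).** Fix $T<\infty$, and let $F$ be the closure of $\{x\in S:J(x,0)\le T\}$. Let $\mu$ be $m$-dimensional Hausdorff measure restricted to $F$. By (a), $\mu$ is finite. It suffices to show that $F$ is rectifiable, and we may assume $m\ge1$.

By the theorem of Azzam and Tolsa [AT], a closed set $F$ of finite $m$-dimensional measure is rectifiable if $\int_0^1\beta(x,r)^2\,dr/r<\infty$ for $\mu$-a.e. $x$. Here
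$$\beta(x,r)^2=\inf_Lr^{-m-2}\int_{B(x,r)}\operatorname{dist}(y,L)^2\,d\mu(y),$$
with $L$ ranging over affine $m$-planes.

For each dyadic $s\le\sigma/4$, choose a family of balls $B$ of radius $s_B=s$, with bounded overlap, such that every ball of radius $s/2$ lies in one of them. For each finite subset of $S\cap B$, some $m$-plane $L$ meeting $\overline B$ satisfies $\operatorname{dist}(y,L)\le Cs\,e(y,4s)$ on that subset. This follows from (15), and is trivial if all the points are bad. The planes meeting $\overline B$ form a compact set, so a single plane $L_B$ works for all of $S\cap B$.

The function
$$f=\sum_B\mathbf 1_B\,s_B^{-2}\operatorname{dist}(\cdot,L_B)^2$$
is lower semicontinuous. So Lemma 9 gives $f\le C(1+T)$ on $F$.

By the upper density theorem, the sets $F_j=\{x\in F:\mu(B(x,r))\le jr^m\text{ for all }r>0\}$ cover $\mu$-almost all of $F$. For each $j$,
$$\int_{F_j}\int_0^{\sigma/8}\beta^2\,\frac{dr}r\,d\mu\le C\sum_B\frac{\mu(F_j\cap B)}{s_B^{m+2}}\int_B\operatorname{dist}(y,L_B)^2\,d\mu\le Cj\int f\,d\mu<\infty .$$
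So the criterion holds. ∎

## 6. Proof of Theorem 4

We use a standard Campanato-type iteration.

**Lemma 12.** *Let $v$ be bounded and continuous on $B_1$, with $v(0)=0$. Suppose that $M(r)=\sup_{B_r}|v|$ satisfies $0<M(r)\le\Lambda M(r/2)$, where $\Lambda<2^{d+1}$. Suppose that for each dyadic $r\le1$ there are an admissible $a_r$ and an $a_r$-harmonic function $H_r$ on $B_r$ with*
$$|a_r-a_{r/2}|\le\omega(r),\qquad\sup_{B_r}|v-H_r|\le\omega(r)M(r),$$
*where $\omega$ is nondecreasing. Let $\xi(r)\le1$ be the minimum of $\sup_{B_r}|v-P|/M(r)$ over $a_r$-harmonic $P\in\mathcal P_d$ with $P(0)=0$. Then there are a dyadic $\tau<1$ and a constant $C$, depending only on $n,d,\lambda,\Lambda$, such that*
$$\xi(\tau r)\le\tfrac12\xi(r)+C\omega(r).$$

*Proof.* We may assume $\omega(r)\le1$. Let $P$ realize $\xi(r)$, and let $P'$ be the Taylor polynomial of degree $d$ of $H_r-H_r(0)$ at 0. Interior estimates for $H_r-P$ give
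$$\sup_{B_{\tau r}}|v-P'|\le\big[C\tau^{d+1}(\xi(r)+\omega(r))+2\omega(r)\big]M(r).$$
We have $M(r)\le\tau^{-\log_2\Lambda}M(\tau r)$. Choose $\tau$ with $C\tau^{d+1-\log_2\Lambda}\le\frac12$. Finally, $P'\circ(a_r^{1/2}a_{\tau r}^{-1/2})$ is $a_{\tau r}$-harmonic, and it differs from $P'$ on $B_{\tau r}$ by at most $C(\tau)\omega(r)M(r)$. ∎

If $\omega(0+)=0$, the lemma shows that $\xi(r)\to0$ at a controlled rate. It also gives
$$\sum_{\substack{\rho\le r\le1\\ r\text{ dyadic}}}\xi(r)^j\le C+C\int_\rho^1\omega(r)^j\,\frac{dr}r\qquad(j=1,2).\tag{16}$$
For small $r$, the function $v(r\,\cdot)/M(2r)$ is within $\xi(2r)$ of $cp$ on $B_2$, where $p\in\mathcal H$ and $c$ is comparable to 1. Hence $|p|\le C\xi(2r)$ on $r^{-1}Z(v)\cap B_1$. Moreover $D(r^{-1}Z(v),Z(p))\to0$ uniformly as $\xi(2r)\to0$, because $\mathcal H$ is compact and its elements change sign near their zeros.

Suppose now that, around each of its points, $A$ is the zero set of such a function $v$, with locally uniform constants and with $C\omega$ in place of $\omega$. Then a fixed dilation of $A$ about any point of $A\cap\overline{B_1}$ satisfies $(H_\varepsilon)$, with
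$$J(x,\rho)\le C+C\int_\rho^1\omega(r)^2\,\frac{dr}r .$$
Corollary 3 and a finite covering then give Theorem 4. It remains to verify the hypotheses of Lemma 12 at each $x\in A$, for small $r$.

**(a)** Let $u^\pm$ be the Green functions of $\Omega^\pm$, extended by zero, so that $\Delta u^\pm=\mu^\pm$ near $A$. Following Engelstein [En], take $v=h(x)u^+-u^-$. Its zero set is $A$. The doubling of $M(r)$ follows from the Carleson estimate and Harnack chains in NTA domains [JK].

Take $a_r=I$, and let $H_r$ be the harmonic replacement of $v$ in $B=B(x,r)$. We have
$$|\Delta v|=|h(x)-h|\,\mu^+\le C\omega(r)h(x)\,\mu^+\quad\text{in }B.$$
The Green potential of $\mu^+$ in $B$ is the harmonic replacement of $u^+$ minus $u^+$. It is therefore at most $\sup_Bu^+$. Hence $|v-H_r|\le C\omega(r)M(r)$.

**(b)** Take $v=u$, and let $a_r$ be the average of $a$ over $B=B(x,r)$. Then $|a_r-a_{r/2}|\le C\omega(r)$. Let $H_r$ be the $a_r$-harmonic replacement of $u$ in $B$, so that
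$$\operatorname{div}(a_r\nabla(u-H_r))=\operatorname{div}((a_r-a)\nabla u).$$
Use $L^p$ norms with respect to normalized Lebesgue measure on $B$. The John–Nirenberg inequality gives $\|a-a_r\|_{4n}\le C\omega(r)$. The interior $W^{1,p}$ estimate for VMO coefficients [DF] gives $r\|\nabla u\|_{4n}\le CM(2r)$. The $L^\infty$ estimate for the Dirichlet problem [GT, Theorem 8.16] now gives
$$\sup_B|u-H_r|\le Cr\|(a_r-a)\nabla u\|_{2n}\le C\omega(r)M(r).$$
Since the approximation error vanishes, $A_1$ consists exactly of the points at which all tangent sets are hyperplanes. So the two definitions of $\Sigma$ agree. ∎

**The Dini case.** Suppose in (b) that $\int_0^1\omega\,dr/r<\infty$, and let $x\in A_1$. Since $\xi\to0$, every blow-up of $u$ at $x$ is a multiple of an element of $\mathcal H$. Its zero set is a hyperplane, so it is linear by Lemma 6. Thus $M(r)/M(r/2)\to2$, and Lemma 12 applies at small scales with $d=1$ and $\Lambda=3$. This gives $2M(r/2)/M(r)=1+O(\xi(r))$, and $\sum\xi(r)<\infty$ by (16). So $M(r)/r$ has a positive limit along dyadic $r$, and $\nabla u(x)\ne0$. Hence $\{u=|\nabla u|=0\}\cap B_1\subset\Sigma$.
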